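# Stress-free austenite–martensite interfaces: a complete criterion and the sharp two-well regularity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Srivastava, Dabade and James proved that, under the cofactor conditions, Type I and Type II twins can meet austenite with zero elastic energy. We give a necessary and sufficient condition for a solution of the crystallographic theory to have such an interface, with no ansatz on the twin pattern near it. It follows that the cofactor conditions suffice for every twin type, including compound twins, and that they are not necessary. The new interfaces have gradient in $W^{s,1}_{\rm loc}$ for every $s<1$, and cannot have gradient in $BV_{\rm loc}$. The proof also determines the optimal Sobolev regularity and the energy scaling exponent of the geometrically nonlinear two-well problem.

## 1. Results

### Setting

We work in geometrically nonlinear elasticity. After absorbing rotations, a twinned solution of the crystallographic theory [1] consists of matrices $A,B\in\mathbb R^{3\times3}$ with $\det A=\det B>0$, and a fraction $f\in(0,1)$, such that
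$$B-A=a\otimes n\ne0,\qquad F:=(1-f)A+fB=I+b\otimes m,\qquad |m|=1 .$$
The martensite wells are $\mathcal M=SO(3)A\cup SO(3)B$. The twinned laminate is
$$y_{\rm lam}(x)=Fx+\sigma(x\cdot n)\,a ,$$
where $\sigma$ is a continuous periodic sawtooth with slopes $-f$ and $1-f$, each taken on one interval per period.

**Definition.** A *stress-free interface* is a Lipschitz map $y:\mathbb R^3\to\mathbb R^3$, together with a connected open set $\Omega$ satisfying $\{x\cdot m>T\}\subset\Omega\subset\{x\cdot m>-T\}$ for some $T$, such that:

- $y(x)=x$ outside $\Omega$;
- $\nabla y\in\mathcal M$ a.e. in $\Omega$;
- $y-y_{\rm lam}$ converges uniformly to a constant as $x\cdot m\to\infty$.

It is *flat* if $\Omega$ is a half-space. By scaling and translation, existence does not depend on the period or phase of $\sigma$.

The matrix $B^TB-A^TA$ has rank two (see §4.1). Let $k$ span its kernel. In the notation of [5], $A^TA=U^2$ and $B^TB=\hat U^2$, where $\hat U$ is $U$ conjugated by the half-turn about a unit vector $\hat e$. In that case $k\parallel \hat e\times U^2\hat e$.

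### Previous results

The cofactor conditions are equivalent to solvability of the crystallographic theory for every $f$. The main result of [5] (Theorems 7 and 8) is that they give stress-free interfaces in two cases: by triple junctions for Type I domains, where $a\parallel b$, and by parallel interfaces for Type II domains, where $m\parallel n$. Compound domains were left open. Della Porta [7] studied further compatibility conditions for Type I and II twins.

Tahseen and Dabade [17] determined when the same two constructions work for compound domains. This requires an additional equation on the lattice parameters; see also [18, Theorem 1]. Otherwise the known constructions are stressed. With interfacial energy $\varepsilon$ per unit area, twin branching gives total energy of order $\varepsilon^{2/3}$ [11, 16].

### New results

**Theorem 1.** *A stress-free interface exists if and only if at least one of the following holds:*
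$$\text{(I)}\ \ a\in\mathbb R b;\qquad \text{(II)}\ \ m\parallel n;\qquad \text{(III)}\ \ m\cdot k=0\ \text{ and }\ a\nparallel m .$$
*It can then be chosen with $\nabla y\in W^{s,1}_{\rm loc}$ for all $s<1$, with*
$$\int_{B(x,1)}|\nabla y-\nabla y_{\rm lam}|\le Ce^{-c\,x\cdot m},$$
*and flat in cases (II) and (III). A stress-free interface with $\nabla y\in BV_{\rm loc}$ exists if and only if (I) or (II) holds.*

Sufficiency of (I) and (II) is the construction of [5]. Case (III) and the two converses are new.

**Corollary 2.**

(a) *Suppose a Type I, Type II or compound domain system satisfies the cofactor conditions. Then for every $f\in(0,1)$, some solution of the crystallographic theory has a stress-free interface. For compound domains, apart from at most two values of $f$, every solution with $b\neq0$ has a flat one.*

(b) *Suppose $|U\hat e|>1$, $|U^{-1}\hat e|>1$ and $|Uk|=|k|$. Then the Type I twin has a flat stress-free interface for some $f\in(0,\frac12)$. These hypotheses contain only one equation, and do not force $U$ to have the eigenvalue $1$.*

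In case (III) it is the elastic energy that is eliminated. The martensite contains arbitrarily fine twins, and by the last assertion of Theorem 1 this is unavoidable unless (I) or (II) holds. Their cost is small: mollification gives total energy $O(\varepsilon^s)$ on bounded sets for every $s<1$ (see (7) below).

The main ingredient concerns the planar two-well problem. Fix $\ell>1$. For $G\in SL(2,\mathbb R)$ put
$$d_i(G)=\ell^2-|Ge_i|^2,\quad d=\min(d_1,d_2),\quad K=\{d_1=d_2=0\},\quad \mathcal V=\{d>0\}.$$
Up to a linear change of variables, $K$ is the general pair of distinct planar wells with equal determinant, and $\mathcal V$ is the relative interior of its quasiconvex hull [3].

**Theorem 3.** *Let $\mathcal D\subset\mathbb R^2$ be a bounded Lipschitz domain and $G\in\mathcal V$. There is a Lipschitz map with $y=Gx$ on $\partial\mathcal D$, $\nabla y\in K$ a.e., and*
$$\nabla y\in W^{s,q}(\mathcal D)\quad\text{whenever } s>0,\ q\ge1,\ sq<1 .$$
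*Moreover, for every $s\in(0,1)$ and $\varepsilon\in(0,1]$,*
$$c\,\varepsilon\le\inf_{y=Gx\text{ on }\partial\mathcal D}\int_{\mathcal D}\operatorname{dist}^2(\nabla y,K)+\varepsilon|D^2y|\le C_s\,\varepsilon^s .$$

Lipschitz solutions are due to Müller and Šverák [13]. The best previous regularity was $sq<\theta_0$ for some $\theta_0>0$, by Della Porta and Rüland [8]. The threshold $1$ is optimal, by the theorem of Dolzmann and Müller quoted below. The scaling problem was posed by Lorent [12]. It was suggested in [8] that interior data probably scale no better than data on the boundary of the hull, for which the exponents found in [4] are smaller than $1$. Theorem 3 shows otherwise.

### Results used

**(BJ)** [2]. If $y$ is Lipschitz on a ball in $\mathbb R^3$, with $\det\nabla y=1$ and $\nabla y^T\nabla y\,e_3=e_3$ a.e., then $y$ is a plane strain. In particular $\partial_3y$ is constant.

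**(DM)** [9]. Suppose $\nabla y\in K$ a.e. and $\nabla y\in BV_{\rm loc}$ on a planar open set. Then $y$ is locally a simple laminate: an affine map plus a piecewise affine function of $x_1$ alone or of $x_2$ alone.

**(PS)** [14]. On a triangulation, the Powell–Sabin twelve-split interpolant of a $C^1$ function is $C^1$ and piecewise quadratic. On each triangle it depends linearly on the values and gradients at the vertices and the normal derivatives at the edge midpoints. It reproduces quadratics.

## 2. Planar preliminaries

Throughout, $1<p<2$, and no construction depends on $p$. In statements with a parameter $\lambda>0$, the constants $c,C>0$ depend only on $\ell$ and $\lambda$. The constant $C_p$ may also depend on $p$.

### Generating functions

Let $\varphi\in C^{1,1}(\mathbb R^2)$ have bounded Hessian and $\partial_{12}\varphi\ge c>0$. Then
$$X(\zeta)=(\zeta_1,\partial_1\varphi),\qquad Y(\zeta)=(\partial_2\varphi,\zeta_2)$$
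are bi-Lipschitz homeomorphisms of the plane. The map $Y\circ X^{-1}$ *generated by* $\varphi$ has gradient $\Phi(D^2\varphi(\zeta))$ at $X(\zeta)$, where
$$\Phi(H)=\frac1{H_{12}}\begin{pmatrix}H_{12}^2-H_{11}H_{22}&H_{22}\\-H_{11}&1\end{pmatrix}.$$
This $\Phi$ is a diffeomorphism from the symmetric matrices with $H_{12}>0$ onto $\{G\in SL(2,\mathbb R):G_{22}>0\}$. We write $d_i(H)=d_i(\Phi(H))$, which presupposes $H_{12}>0$.

Call $H$ *normalized* if $H_{22}=0<H_{12}$. Every matrix in $SL(2,\mathbb R)$ is a rotation times $\Phi(H)$ with $H$ normalized. We have
$$d_2(H)=\ell^2-\frac{1+H_{22}^2}{H_{12}^2},\qquad\text{and}\qquad d_1(H)=\ell^2-H_{12}^2-\frac{H_{11}^2}{H_{12}^2}\ \text{ if }H_{22}=0. \tag{1}$$
So, for normalized $H$, along the line $H+t\,e_1\otimes e_1$ the function $d_2$ is constant and $d_1$ is a concave parabola. If $R_\vartheta$ is the rotation by $\vartheta$, a direct computation gives
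$$\frac{d}{d\vartheta}\Big|_{0}\Phi^{-1}(R_\vartheta\Phi(H))=-Z,\qquad Z=\operatorname{diag}(H_{12}^2,1). \tag{2}$$
By (1), $d_1$ and $d_2$ have independent differentials on $K$. Since $\mathcal V$ is bounded, it follows that
$$\operatorname{dist}(G,K)\le C\,(d_1(G)+d_2(G))\qquad(G\in\mathcal V). \tag{3}$$

### Blocks

A *cell* is a bounded open convex set. A *block for $G$* is a Lipschitz map on the unit square, equal to $Gx$ on the boundary, together with countably many disjoint cells covering the square a.e. On each cell the map is affine, with gradient in $K\cup\mathcal V$.

A cell is *bad* if its gradient is not in $K$. Put
$$\mathrm{Bad}_p=\sum_{T\text{ bad}}(\operatorname{diam}T)^p,\qquad \mathrm{Tot}_p=\sum_{\text{all }T}(\operatorname{diam}T)^p .$$
The block has *margin* $c$ if $d\ge c$ on all bad cells.

Any cell $T$ is, a.e., the union of its maximal dyadic squares. At most $C2^j\operatorname{diam}T$ of them have side $2^{-j}$. Hence the $p$-th powers of their diameters sum to at most $C_p(\operatorname{diam}T)^p$, whatever the shape of $T$.

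If a map has gradient $G$ on $T$, we can therefore *insert* scaled copies of a block for $G$ into these squares. The map stays Lipschitz and is unchanged outside $T$. The new cells have costs at most
$$C_p(\operatorname{diam}T)^p\,\mathrm{Bad}_p\quad\text{and}\quad C_p(\operatorname{diam}T)^p\,\mathrm{Tot}_p .$$

The same argument lets us build blocks on parallelograms of controlled eccentricity. In particular, it is enough to modify a quadratic generating function inside such a parallelogram, keeping it piecewise quadratic with controlled Hessians. Indeed, $X$ is a homeomorphism that is affine outside the parallelogram, so it maps the parallelogram to a parallelogram, and it maps cells to cells. We may also rotate blocks, and exchange the indices $1,2$ by a quarter-turn of the domain.

## 3. Proof of Theorem 3

The aim is to make $\mathrm{Bad}_p$ arbitrarily small while keeping a fixed margin.

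### 3.1 Splitting

The first lemma is a potential form of the construction of Conti and Theil [6].

**Lemma 4.** *Every $G\in\mathcal V$ has a block with all gradients in $\mathcal O=\{d>0,\ \frac12<d_1/d_2<2\}$. Its cost $\mathrm{Tot}_p$ is bounded uniformly on compact subsets of $\mathcal V$.*

*Proof.* Let $\alpha,\beta>0$ and $\gamma=1-\alpha-\beta>0$. Define $w(s,t)$ to be even in each variable and zero for $|s|+|t|\ge1$. In the rest of the first quadrant put
$$w=\begin{cases}(1-s-t)^2&\text{on }\operatorname{conv}\{(1,0),(0,1),(\alpha,\beta)\},\\ \gamma\,[(1-s)^2/(1-\alpha)-t^2/\beta]&\text{on }\operatorname{conv}\{(1,0),(\alpha,0),(\alpha,\beta)\},\\ \gamma\,[(1-t)^2/(1-\beta)-s^2/\alpha]&\text{on }\operatorname{conv}\{(0,1),(0,\beta),(\alpha,\beta)\},\\ \gamma\,[1-s^2/\alpha-t^2/\beta]&\text{on }[0,\alpha]\times[0,\beta].\end{cases}$$
Adjacent formulas differ by a multiple of the square of the equation of their common edge, so $w\in C^{1,1}$. Inside the rhombus, $w_{ss}\in\{2,\ 2\gamma/(1-\alpha),\ -2\gamma/\alpha\}$.

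Given $t_-<0<t_+$, choose $\alpha$ with $(1-\alpha)/\alpha=-t_-/t_+$. Take $\beta$ small and then $\eta$ small. Inside its rhombus, all Hessians of $\frac12t_+w(\zeta_1,\eta\zeta_2)$ are then as close as we wish to $\{t_\pm e_1\otimes e_1\}$.

We may assume $G=\Phi(H)$ with $H$ normalized. Fix $0<\delta<d(G)$, and let $t_\pm$ solve $d_1(H+t\,e_1\otimes e_1)=\delta$. Adding the function above to $\frac12H\zeta\cdot\zeta$ gives a block with finitely many gradients. All have $d_2>\delta$, and $d_1$ as close to $\delta$ as we wish. Repeat for each of them with the indices exchanged. The resulting block $y$ has finitely many gradients, all in $\mathcal O$, and finite $\mathrm{Tot}_p$.

Since $\mathcal O$ is open, $G'G^{-1}y$ is such a block for every $G'$ near $G$. Compactness gives the uniform bound. ∎

### 3.2 Reaching a well exactly

The next construction concentrates a small Hessian on a thin network. It is related to the piecewise quadratic approximations in [10] and to shrink-and-rotate tessellations in origami.

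**Lemma 5.** *There are a square $Q$, a finite set $\mathcal N$ of unit vectors $u$ with $u_1\ne0$, and a tiling of $Q$ by convex polygons $V_z$ with side normals in $\mathcal N$, such that*
$$B(z,r_z/4)\subset V_z\subset B(z,2r_z),\qquad \sum_z r_z^p<\infty\quad(p>1).$$
*Moreover, for each $\mu\in(0,\frac12]$ there is $\varphi_\mu\in C^{1,1}(\mathbb R^2)$ with these properties:*

- *$\varphi_\mu(\zeta)=\mu|\zeta|^2/2$ outside $Q$.*
- *$D^2\varphi_\mu=0$ on $P_z=z+(1-\mu)(V_z-z)$.*
- *$V_z\setminus P_z$ is a union of a uniformly bounded number of convex polygons. On each, $D^2\varphi_\mu$ equals $I$ or $u\otimes u$ with $u\in\mathcal N$.*

*Proof.* Let $Q=(0,1)^2$ and $\Delta(x)=\operatorname{dist}(x,Q^c)$. Tile $Q$ by the maximal dyadic squares whose distance from $\partial Q$ is at least ten times their side. Denote their centres by $z$ and their sides by $r_z$. Then $10r_z\le\Delta(z)\le23r_z$ and $\sum r_z^p<\infty$.

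Let $\Pi$ consist of the centres together with $Q^c$, and let $V_z$ be the Voronoi cell of $z$ relative to $\Pi$. Every $x\in Q$ lies within $\Delta(x)/14$ of a centre. Hence the $V_z$ tile $Q$, and $x\in V_z$ implies $|x-z|\le\Delta(z)/13<2r_z$. Other points of $\Pi$ are at distance at least $r_z/2$ from $z$, which gives the inner ball.

If $V_z$ meets $V_{z'}$, then $\Delta(z')/\Delta(z)\in[\frac{13}{15},\frac{15}{13}]$. Therefore
$$r_{z'}/r_z\in\{\tfrac12,1,2\},\qquad |z-z'|\le6r_z,\qquad z-z'\in(r_z/4)\mathbb Z^2 .$$
So the directions $(z-z')/|z-z'|$ form a finite set $\mathcal N$. Rotate the whole picture so that none has first component zero.

The convex function $v(x)=\max_{\xi\in\Pi}(\xi\cdot x-|\xi|^2/2)$ has subdifferential $\partial v(x)$ equal to the convex hull of the points of $\Pi$ nearest to $x$. Define the Moreau envelope
$$\varphi_\mu(\zeta)=\min_x\big\{\mu(1-\mu)v(x)+\tfrac12|\zeta-(1-\mu)x|^2\big\}.$$
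It is $C^{1,1}$. Each $\zeta$ has a unique representation
$$\zeta=(1-\mu)x+\mu\xi,\quad \xi\in\partial v(x),\qquad\text{and then}\quad\nabla\varphi_\mu(\zeta)=\mu\xi .$$
For $\zeta\notin Q$ we have $x=\xi=\zeta$, so $\varphi_\mu=\mu|\zeta|^2/2$. For $\zeta\in Q$ we have $x\in Q$, and there are three cases.

- If $x$ ranges over the interior of $V_z$, then $\xi=z$. Thus $\zeta$ ranges over the interior of $P_z$, and the Hessian is $0$.
- If $x$ ranges over the edge between $V_z$ and $V_{z'}$, then $\xi\in[z,z']$. Thus $\zeta$ ranges over a rectangle, with Hessian $u\otimes u$ and $u\parallel z-z'$.
- If $x$ is a vertex, then $\zeta$ ranges over a convex polygon, with Hessian $I$.

Finally, $|\zeta-x|\le\Delta(x)/14$. So $\zeta\in V_z$ forces $|x-z|\le Cr_z$ and $\Delta(x)\ge cr_z$, and only boundedly many of these pieces meet $V_z$. ∎

Say that $G\in\mathcal V$ is *$(\lambda,r)$-close* to $E$ if $|G-E|\le r$ and $d(G)\ge\lambda r$. This implies $r\le\ell^2/\lambda$.

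**Lemma 6.** *If $G$ is $(\lambda,r)$-close to $E\in K$, then $G$ has a block $y$ with margin $c$ and*
$$\mathrm{Bad}_p\le C_pr^{p-1},\qquad \mathrm{Tot}_p\le C_p,\qquad \int|\nabla y-G|\le Cr .$$

*Proof.* If $r\ge r_0$, for a constant $r_0$ fixed below, the affine map will do. Let $r<r_0$. For later use we carry out the construction assuming only that $d_2(E)=0$, and that $d_1(E)=0$ or $d_1(E)\ge\lambda$.

After a rotation, $E=\Phi(H)$ with $H$ normalized, and $\Phi^{-1}(G)=H+rM$ with $|M|\le C$. For each $i$ with $d_i(H)=0$, let $\Lambda_i$ be the differential of $d_i$ at $H$. Then $\Lambda_i(M)\ge\lambda/2$ if $r_0$ is small. Also $\Lambda_i(Z)=0$, by (2) and rotation invariance.

Since $Z$ is positive definite, there is a bounded $t$ for which $M+tZ$ is positive semidefinite and singular. Fix a small $\delta>0$. By (2), the rotation $R$ through $-r(t+\delta)$ satisfies
$$\Phi^{-1}(RG)=H+rS,\qquad S=(M+tZ)+\delta Z+O(r).$$
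For $r_0\ll\delta$ we have $\Lambda_i(S)\ge\lambda/3$, and the eigenvalues of $S$ are comparable to $1$ and $\delta$. Write $S=W^TW$, where $W$ has orthogonal rows $w_1,w_2$ with lengths comparable to $1$ and $\sqrt\delta$.

For $u\in\mathcal N$ we have $W^Tu=u_1w_1+u_2w_2$. Therefore
$$\Lambda_i(W^Tu\otimes W^Tu)\ge u_1^2\lambda/3-C\sqrt\delta\ge c, \tag{4}$$
once $\delta$ is fixed small enough. Next fix $\kappa>0$ so small that $d\ge c\kappa$ at $H+\kappa S$ and at every $H+\kappa W^Tu\otimes W^Tu$. Finally require $r_0\le\kappa/2$, and put
$$\mu=r/\kappa,\qquad \varphi(\zeta)=\tfrac12H\zeta\cdot\zeta+\kappa\varphi_\mu(W\zeta). \tag{5}$$
The Hessian of $\varphi$ is $H+rS$ outside $W^{-1}Q$ and $H$ on each $W^{-1}P_z$. On each collar $W^{-1}(V_z\setminus P_z)$ it satisfies $d\ge c$.

Now let $E\in K$. Cut the pieces of $V_z\setminus P_z$ by a square grid of mesh $\mu r_z$. This gives at most $C/\mu$ cells of diameter at most $2\mu r_z$. After rotating back by $R^{-1}$, we obtain a block for $G$ with $\mathrm{Bad}_p\le C_p\mu^{p-1}\sum r_z^p$ and $\mathrm{Tot}_p\le C_p$. Its gradient is $R^{-1}E=G+O(r)$ outside a set of area $O(r)$. ∎

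### 3.3 Laminates with exponential tails

Let $H$ be normalized, with $d_1(H)\ge\lambda$ and $d_2(H)\ge0$. Let $H^\pm=H+t_\pm e_1\otimes e_1$, with $t_-<0<t_+$, be the two points of this line where $d_1=0$. By (1), $c\le|t_\pm|\le C$.

Let $g$ be a $1$-periodic $C^{1,1}$ function whose second derivative equals $t_+$ on one interval and $t_-$ on the rest of the period. Put $g_h(s)=h^2g(s/h)$.

Let $l_1,\dots,l_N$ be affine functions, with $N\le1/\lambda$ and $\lambda\le|\nabla l_i|\le1/\lambda$. Set
$$P=\{\max_i l_i\le0\},\qquad V=\{\max_i l_i\le\log(N+2)\},\qquad \rho=\sum_ie^{l_i}.$$

**Lemma 7.** *Let $\varphi\in C^{1,1}(V)$ satisfy $D^2\varphi=H$ on $P$. On $V\setminus P$ assume $|D^2\varphi|\le1/\lambda$ and $d(D^2\varphi)\ge\lambda$. Suppose that either*

(a) *$d_2(H)\ge\lambda$; or*

(b) *$d_2(H)=0$, and there is a sign $\varsigma$ with $\varsigma\,\partial_1l_i\,\partial_2l_i\ge\lambda$ for all $i$.*

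*Then there are $h\in[c,1]$, a triangulation of the plane with diameters at most $1$ and areas at least $c$, and a function $\psi\in C^1(\mathbb R^2)$, supported in $V$ and quadratic on each triangle, such that a.e. in $V$*
$$\begin{gathered}d\big(D^2(\varphi+\psi)\big)\ge c\rho,\\ |D^2(\varphi+\psi)-H-g_h''(\zeta_1)\,e_1\otimes e_1|+|\nabla\psi-g_h'(\zeta_1)e_1|\le C\rho .\end{gathered}$$

*Proof.* In case (a) put $\varsigma=1$. Take a smooth $\theta$ with $\theta(t)=t$ for $t\le N$ and $\theta(t)=0$ for $t\ge N+1$. Let $\omega(t)=(1-t)_+^4$. For constants $0<h\ll\eta\ll1$, put
$$\psi_0=\varsigma\eta\,\theta(\rho)+\omega(\rho)\,g_h(\zeta_1).$$
All derivatives of $\rho$ up to order three are $O(\rho)$. Thus $\psi_0$ is $C^1$, and it is $C^3$ on each closed strip on which $g_h$ is quadratic. There $|D^3\psi_0|\le C\rho$, with $C$ independent of $h$ and $\eta$.

Cut these strips into rectangles of height $h$, and halve the rectangles into triangles. The triangles are uniformly nondegenerate. Let $\psi$ be the interpolant (PS) of $\psi_0$. Reproduction of quadratics, Taylor's formula and scaling give
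$$|\nabla(\psi-\psi_0)|+|D^2(\psi-\psi_0)|\le Ch\rho .$$
For small $h$, the support of $\psi$ lies in $\{\rho<N+2\}\subset V$. Moreover,
$$D^2\psi=\omega(\rho)g_h''\,e_1\otimes e_1+\varsigma\eta\,D^2[\theta(\rho)]+O(h\rho).$$
The asserted upper bounds follow, since $1-\omega(\rho)\le4\rho$ everywhere and $\rho\ge1$ off $P$.

On $V\setminus P$ we have $\omega(\rho)=0$ and $\rho\le C$. The Hessian changes by $O(\eta)$, so $d\ge\lambda/2$ there.

On $P$ we have $\rho\le N$, so $\theta(\rho)=\rho$ and $1-\omega(\rho)\ge\rho/N$. Concavity of $d_1$ on $[H^-,H^+]$ gives
$$d_1\big(D^2(\varphi+\psi)\big)\ge(1-\omega(\rho))\lambda-C\eta\rho\ge c\rho .$$
In case (a), $d_2\ge\lambda-C\eta$ on $P$. In case (b), $H_{12}=1/\ell$ and $\varsigma\,\partial_{12}\rho\ge\lambda\rho$. The new Hessian then has $(1,2)$ entry at least $1/\ell+(\lambda\eta-Ch)\rho$, and $(2,2)$ entry $O(\eta\rho)$. By (1),
$$d_2\ge c\eta\rho-C\eta^2\rho^2\ge\tfrac12c\eta\rho .$$
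Fixing $\eta$ and then $h$ completes the proof. ∎

Let $\rho_T=\min_T\rho$ for a triangle $T$; it is comparable to $\rho$ throughout $T$. By Lemma 7, the gradients generated on $T\cap V$ are $(c,C\rho_T)$-close to $\Phi(H^+)$ or $\Phi(H^-)$.

Suppose $\operatorname{diam}V\le D$ with $D\ge1$. At most $CD^2$ triangles meet $V$. They lie in the unit neighbourhood $V'$ of $V$, on which $l_i\le C$. Hence
$$\sum_{T\cap V\ne\emptyset}\rho_T^{\,p-1}\le C\sum_i\int_{V'}e^{(p-1)l_i}\le C_pD. \tag{6}$$
This linear growth in $D$ is what yields the sharp exponent.

**Lemma 8.** *Suppose one of $d_1(E),d_2(E)$ is zero and the other is at least $\lambda$. If $G$ is $(\lambda,r)$-close to $E$, then $G$ has a block with margin $c$, $\mathrm{Bad}_p\le C_pr^{p-1}$ and $\mathrm{Tot}_p\le C_p/r$.*

*Proof.* We may assume that $d_2(E)=0$ and that $r$ is small. Start from (5).

For each $z$, rescale $W^{-1}V_z$ so that the length $\mu r_z$ becomes $1$, preserving Hessians. Corresponding sides of $W^{-1}P_z$ and $W^{-1}V_z$ are now parallel and at distance comparable to $1$. So these polygons have the form $P,V$ above, with uniform constants and $\operatorname{diam}V\le C/\mu$.

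Their side normals are parallel to vectors $W^Tu$ with $u\in\mathcal N$. By (1), $\Lambda_2(M)=2\ell^3M_{12}$. Thus (4) is hypothesis (b) of Lemma 7, with $\varsigma=1$ and a smaller $\lambda$.

Apply Lemma 7 in every polygon. The modifications do not overlap. As cells, take the intersections of the triangles with the boundedly many pieces of the polygon. Here $\Phi(H^\pm)\in K$, so we can insert the block of Lemma 6 in every cell. By (6), after scaling back, the polygon with index $z$ contributes at most
$$C_p(\mu r_z)^p\mu^{-1}\ \text{ to }\mathrm{Bad}_p,\qquad C_p(\mu r_z)^p\mu^{-2}\ \text{ to }\mathrm{Tot}_p .$$
Sum over $z$. ∎

**Lemma 9.** *Let $d(G)\ge\lambda$ and $j\ge1$. Then $G$ has a block with margin $c$, $\mathrm{Bad}_p\le C_pj^{1-p}$ and $\mathrm{Tot}_p\le C_pe^{2j}$. The constants do not depend on $j$.*

*Proof.* Take $G=\Phi(H)$ with $H$ normalized. Apply Lemma 7(a) to $\varphi=\frac12H\zeta\cdot\zeta$ and the four affine functions $\pm\zeta_1-j$, $\pm\zeta_2-j$. Then $V$ is a square with side comparable to $j$, and $\rho\ge e^{-j}$.

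Since $d_1(H^\pm)=0$ and $d_2(H^\pm)\ge\lambda$, we can insert the block of Lemma 8 in every cell. By (6), the costs are at most $C_pj$ and $C_pj^2e^j$. Rescaling to unit size multiplies both by at most $C_pj^{-p}$. ∎

### 3.4 Iteration

By (3), every matrix in $\mathcal O$ is $(\lambda_0,r)$-close to a point of $K$ for some $r$, with $\lambda_0=\lambda_0(\ell)$. Lemmas 4 and 6 therefore give a constant $c_0=c_0(\ell)>0$ with the following property:

(∗) Every $G\in\mathcal V$ has a block with margin $c_0$, and $\mathrm{Tot}_p$ is bounded uniformly on compact subsets of $\mathcal V$.

Apply Lemma 9 with $\lambda=c_0$, and insert (∗) into its bad cells. For $d(G)\ge c_0$ this gives blocks $\mathcal B_j(G)$ with the *same* margin $c_0$, and with $\mathrm{Bad}_p\le C_pj^{1-p}$ and $\mathrm{Tot}_p\le C_pe^{2j}$.

Given $G\in\mathcal V$, start with (∗). At step $j=1,2,\dots$, insert $\mathcal B_j$ into every bad cell. After step $j$,
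$$\mathrm{Bad}_p\le C_{p,G}\,C_p^{\,j}\,(j!)^{1-p}.$$
Hence the total area and the largest diameter of the bad cells tend to zero. The maps are uniformly Lipschitz, and all later changes occur inside the current bad cells. So the maps converge uniformly. The limit $y$ is a block with no bad cells, and for every $p\in(1,2)$,
$$\mathrm{Tot}_p\le C_{p,G}\sum_{j\ge0}C_p^{\,j}\,e^{2j}\,(j!)^{1-p}<\infty .$$
We call it an *exact block*. The bound is uniform on compact subsets of $\mathcal V$.

Place exact blocks in the Whitney squares of $\mathcal D$, and extend by $Gx$. Since $\mathcal D$ is Lipschitz, $\sum(\operatorname{diam}T)^p$ remains finite. For a cell $T$ and $\xi\in\mathbb R^2$,
$$|T\setminus(T+\xi)|\le\min\{(\operatorname{diam}T)^2,\ |\xi|\operatorname{diam}T\}\le|\xi|^{2-p}(\operatorname{diam}T)^p .$$
Thus $\|\nabla y(\cdot+\xi)-\nabla y\|_{L^1}\le C_s|\xi|^s$ for every $s\in(0,1)$. As $\nabla y$ is bounded, the same estimate holds for the $q$-th power of the $L^q$ norm. This gives $\nabla y\in W^{s,q}$ whenever $sq<1$.

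The translation estimate also gives, for the mollification $y_\varepsilon$ at scale $\varepsilon$,
$$\int|\nabla y_\varepsilon-\nabla y|^2+\varepsilon|D^2y_\varepsilon|\le C_s\varepsilon^s. \tag{7}$$
To preserve the boundary values, first replace $y$ by $Gx$ in the Whitney squares within $2\varepsilon$ of $\partial\mathcal D$. These have total area $O(\varepsilon)$. This proves the upper energy bound.

For the lower bound, the gradient of any competitor has mean $G$. Poincaré's inequality gives $\int|\nabla y-G|\le C\int|D^2y|$. Since $G\notin K$, either $\int|D^2y|\ge c$ or $\int\operatorname{dist}^2(\nabla y,K)\ge c$. Theorem 3 is proved. ∎

## 4. Proof of Theorem 1

### 4.1 Normal coordinates

Equality of the determinants gives $n\cdot A^{-1}a=0$. Hence
$$q_1=\frac{A^{-T}n}{|A^{-T}n|},\qquad q_2=\frac a{|a|},\qquad q_3=q_1\times q_2$$
is an orthonormal frame. Put $\gamma=\frac12|a||A^{-T}n|$ and $\ell=(1+\gamma^2)^{1/4}$. Listing matrices by columns, define
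$$L=\big(\tfrac12(A+B)\big)^{-1}[\,q_1/\ell,\ \ell q_2,\ q_3\,].$$
Then
$$AL=[\,(q_1-\gamma q_2)/\ell,\ \ell q_2,\ q_3\,],\qquad BL=[\,(q_1+\gamma q_2)/\ell,\ \ell q_2,\ q_3\,].$$
Use the coordinates $x=L\tilde x$ in the domain and the frame $(q_i)$ in the target. Then $A,B,F$ become $A'\oplus1$, $B'\oplus1$, $E\oplus1$, where $K=SO(2)A'\cup SO(2)B'$. The twin planes are $\{\tilde x_1=\text{const}\}$.

We have $L^T(B^TB-A^TA)L=2\gamma(e_1\otimes e_2+e_2\otimes e_1)$. So we may take $k=Le_3$, and then
$$n\cdot k=0,\qquad Ak=Bk=Fk=q_3 .$$
Finally, $E=\Phi(H)$ with $H$ normalized, $d_2(H)=0<d_1(H)$, and $\{\Phi(H^\pm)\}=\{A',B'\}$.

### 4.2 Sufficiency

In case (II), choose $\sigma(0)=0$. Put $y=y_{\rm lam}$ for $x\cdot m>0$, and $y=x$ elsewhere.

From now on let $m\nparallel n$. In case (I), write $a=\alpha b$ and put
$$y=x+\big(x\cdot m+\alpha\sigma(x\cdot n)\big)_+\,b .$$
The martensite region is an epigraph in any direction of $n^\perp$ transverse to the habit plane, so it is connected. Both of these maps have gradient in $BV_{\rm loc}\cap L^\infty$, and equal $y_{\rm lam}$ for large $x\cdot m$.

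Assume (III). Then $k=Fk=q_3$. In normal coordinates the habit plane is $\mathbb Rt\times\mathbb R$ for some $t\in\mathbb R^2$. We have $t_1\ne0$ because $m\nparallel n$. We have $(Et)_2\ne0$ because $F$ fixes the habit plane pointwise and $a$ is not normal to it.

Let $X_0$ be the map $X$ associated with $\frac12H\zeta\cdot\zeta$. Then $X_0^{-1}t=(t_1,(Et)_2)$. So the martensite half-plane is $X_0\{\nu\cdot\zeta<0\}$ for a unit vector $\nu$ with $\nu_1\nu_2\neq0$. Put
$$\varsigma=\operatorname{sign}(\nu_1\nu_2),\qquad \varphi=\tfrac12H\zeta\cdot\zeta+\tfrac12\varsigma\kappa(\nu\cdot\zeta)_+^2 .$$
By (1), $d(H+\varsigma\kappa\,\nu\otimes\nu)>0$ for small $\kappa>0$. Apply Lemma 7(b) with $N=1$ and $l_1=\nu\cdot\zeta$, and let $\tilde y$ be generated by $\varphi+\psi$.

The function $\nabla(\varphi+\psi)-H\zeta$ is bounded on $V$ and constant on the line $\partial V$. Hence $X(V)$ is a translate of the martensite half-plane, and $\tilde y=E\tilde x+\text{const}$ on its boundary.

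The function $\frac12H\zeta\cdot\zeta+g_h(\zeta_1)$ generates the periodic $A'/B'$ laminate $\tilde y_{\rm lam}$ with mean gradient $E$. Since $\tilde x_1=\zeta_1$ for both maps, Lemma 7 gives
$$|\tilde y-\tilde y_{\rm lam}|+|\nabla\tilde y-\nabla\tilde y_{\rm lam}|\le C\rho(\zeta)\quad\text{at }X(\zeta),\ \zeta\in V .$$
The right side decays exponentially with the distance from $\partial X(V)$.

The map $\tilde y$ is affine on a locally finite family of cells of bounded size. In each cell insert the block of Lemma 6, and then insert exact blocks into the remaining bad cells. Now the gradient lies in $K$ a.e. Also $\sum(\operatorname{diam}T)^p$ is locally finite for all $p>1$, which gives $W^{s,1}_{\rm loc}$ regularity as in §3.4.

The change $v$ made in an original cell is uniformly Lipschitz and vanishes outside that cell. By Lemma 6 and its proof, $\|\nabla v\|_{L^1}\le C\rho_T$. Sobolev's inequality gives
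$$\|v\|_\infty^2\le C\|v\|_{L^2}\le C\rho_T .$$
So exponential convergence persists, uniformly for the map and in local $L^1$ for its gradient.

Translate so that $\tilde y=E\tilde x$ on the line $\mathbb Rt$. On the martensite side put $y(L\tilde x)=\tilde y_1q_1+\tilde y_2q_2+\tilde x_3q_3$. On the habit plane this equals $Fx=x$. Extending by the identity gives the required flat interface.

### 4.3 Necessity

Let $(y,\Omega)$ be a stress-free interface, and suppose (I) and (II) both fail. We show that (III) holds and that $\nabla y\notin BV_{\rm loc}$.

Choose vectors $w,\tau$ with
$$w\cdot b=0,\quad w\cdot a=1,\qquad \tau\cdot n=0,\quad\tau\cdot m=1 .$$
The displacement $u=y-x$ satisfies
$$w\cdot u(x)-\sigma(x\cdot n)\to\text{const}\quad\text{uniformly as }x\cdot m\to\infty. \tag{8}$$

**Step 1: $m\cdot k=0$.** By (BJ) in normal coordinates, $\partial_ky$ is constant on the connected set $\Omega$. The behaviour at infinity identifies the constant as $Fk$. Hence
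$$\partial_ku=(m\cdot k)\,b\,\mathbf 1_\Omega\quad\text{a.e.}$$
So $w\cdot u$ is constant along lines parallel to $k$. If $m\cdot k\ne0$, all these lines reach the austenite. Then $w\cdot u\equiv0$, contradicting (8).

Thus $m\cdot k=0$, $k=q_3$, and $u$ is invariant along $k$. We may replace $\Omega$ by $\Omega+\mathbb Rk$ and take $\tau\perp k$. At a.e. point of $\Omega$, $\nabla y$ equals $RA$ or $RB$, with $R$ a rotation about $k$.

**Step 2: $a\nparallel m$.** Suppose $m=\pm q_2$, so that $Fq_1=q_1$. Put $\bar n=n/|A^{-T}n|$. Then $\bar n=A^Tq_1=B^Tq_1=F^Tq_1$, and so $\bar n\cdot q_1=1$.

Use the orthonormal coordinates $x_i=x\cdot q_i$ and $y_i=y\cdot q_i$. The functions $v=\bar n\cdot u$ and $y_2$ do not depend on $x_3$, while $\partial_3y_3=1$. Therefore
$$J:=\frac{\partial(v,y_2)}{\partial(x_1,x_2)}=\nabla v\cdot(\nabla y_2\times\nabla y_3)=\det\nabla y\,\big(1-q_1\cdot(\nabla y)^{-T}\bar n\big).$$
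This vanishes in the austenite. In the martensite it equals $\det A\,(1-q_1\cdot Rq_1)$, a positive constant times $|R-I|^2$. Since $A\tau=B\tau=\tau+b$, we also have $\partial_\tau(w\cdot u)=w\cdot(R-I)A\tau$ there. Consequently
$$|\partial_\tau(w\cdot u)|^2\le CJ\quad\text{a.e.} \tag{9}$$

The function $u$ is bounded on every half-space $\{x\cdot m<S\}$. Also $m\cdot y\to\infty$ uniformly as $x\cdot m\to\infty$, because $m\cdot Fx=(\det A)\,x\cdot m$.

Fix $S$. Choose a smooth $\chi\ge0$, vanishing for large arguments, with $\chi(m\cdot y)=1$ on $\{x\cdot m<S\}$. Apply Stokes' formula to the Lipschitz map $(v,y_2)$ on a rectangle $|x_1|<D$, $|x_2|<S'$, with $S'$ large and fixed:
$$\int\chi(m\cdot y)\,J\,dx_1dx_2=\oint v\,\chi(m\cdot y)\,dy_2 .$$
The integrand on the right vanishes on the two sides parallel to the habit plane. The other two sides contribute an amount bounded independently of $D$. Since $J\ge0$, it is integrable over $\{x\cdot m<S\}$ in the $(x_1,x_2)$-plane.

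Integrating from the austenite in the direction $\tau$ and using (9), we find that $w\cdot u$ is square integrable on every such half-plane. This contradicts (8), because $\sigma(x\cdot n)$ is a nonconstant periodic function of $x_1$. So (III) holds.

**Step 3: $\nabla y\notin BV_{\rm loc}$.** Suppose otherwise. The component $q_3\cdot(y-y_{\rm lam})$ has zero gradient in $\Omega$, so it is constant there. In normal coordinates, the other two components form a planar map $\tilde y$ with $\nabla\tilde y\in K$. By (DM) it is locally a simple laminate, and in particular $\partial_1\partial_2\tilde y=0$.

On the half-plane $\{x\cdot m>T\}$ we can therefore write
$$\tilde y-\tilde y_{\rm lam}=\phi_1(\tilde x_1)+\phi_2(\tilde x_2).$$
The lines $\tilde x_1=\text{const}$ are transverse to the habit plane. Going to infinity along them shows that $\phi_1$ is constant. So every twin boundary of $y_{\rm lam}$ is also a twin boundary of $y$ in this half-plane.

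By (DM), such a boundary continues straight until it first reaches a point $x^*\in\partial\Omega$, and $y$ is affine along it. On this half-line $y-y_{\rm lam}$ is affine and tends to its limit $c_\infty$, so it equals $c_\infty$. Since $y(x^*)=x^*$,
$$(m\cdot x^*)\,b+\sigma(x^*\cdot n)\,a+c_\infty=0 .$$
On two consecutive twin boundaries, $\sigma$ takes its maximum and its minimum. Subtracting the two equations gives $a\in\mathbb Rb$, a contradiction. Theorem 1 is proved. ∎

## 5. Proof of Corollary 2

**(a)** If $F=I$, we may take $m\parallel n$, and (II) holds. So assume $b\ne0$. For Type I and Type II domains, [5, Theorems 7 and 8] supply solutions satisfying (I) and (II), respectively.

For compound domains satisfying the cofactor conditions, $\hat e$ is orthogonal to the eigenvector of $U$ with eigenvalue $1$ [5, Lemma 9]. That eigenvector lies in the kernel of $\hat U^2-U^2$, so it is parallel to $k$. Hence $F^TFk=A^TAk=k$. Now
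$$F^TF-I=m\otimes m'+m'\otimes m,\qquad m'=b+\tfrac12|b|^2m ,$$
and $m'\ne0$ because $b\neq0$ and $\det F>0$. The equation $(m'\cdot k)m+(m\cdot k)m'=0$ then forces $m\cdot k=0$. So (III) holds unless $a\parallel m$.

If $a\parallel m$, then $Fq_1=q_1$, and therefore
$$1=|F^{-1}q_1|=\big|A^{-1}q_1-f\,|A^{-T}n|\,A^{-1}a\big| .$$
The coefficients of this affine function of $f$ are unchanged by a common rotation of $A$ and $B$, so they depend only on the twin system. The equation holds for at most two values of $f$.

It remains to find one good solution at such a value. If $b\parallel m$, then (I) holds. Otherwise $m'\nparallel m$. Since $F$ is an isometry on $m'^\perp$, a common rotation of $A$ and $B$ gives a second solution, with the same $f$ and with habit normal parallel to $m'$.

For any solution, $a\parallel m$ is equivalent to $F^Ta\parallel m$, and $F^Ta$ is unchanged by the rotation. This vector is parallel to $m$, hence not to $m'$. So the second solution satisfies (III).

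**(b)** Before rotating, take $A=U$, $n=\hat e$ and $a=2\big(U^{-1}\hat e/|U^{-1}\hat e|^2-U\hat e\big)$. Then
$$|F\hat e|^2=|U\hat e|^2-f(1-f)|a|^2,\qquad |a|^2=4\big(|U\hat e|^2-|U^{-1}\hat e|^{-2}\big).$$
The first expression exceeds $1$ at $f=0$ and is less than $1$ at $f=\frac12$. Choose $f\in(0,\frac12)$ with $|F\hat e|=1$.

We also have $\hat e\cdot k=0$, $F\hat e\cdot Fk=\hat e\cdot U^2k=0$ and $|Fk|=|Uk|=|k|$. So $F$ is an isometry on $\operatorname{span}(\hat e,k)$. After a rotation, $F=I+b\otimes m$ with $m$ orthogonal to $\hat e$ and $k$. Then
$$a\cdot\hat e=a\cdot F\hat e=(f-\tfrac12)|a|^2\ne0 ,$$
so $a\nparallel m$, and (III) holds.

For example, the hypotheses hold for
$$\hat e=e_1,\qquad U^2=\begin{pmatrix}1.005&0.1&0\\0.1&1&0.1\\0&0.1&1\end{pmatrix}.$$
Here $k\parallel e_3$ and $|U^{-1}\hat e|^{-2}=1.005-\frac1{99}<1$, while $\det(U^2-I)=-5\cdot10^{-5}\ne0$. ∎
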